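\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\fg{\mathfrak g}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\renewcommand\Re{\mathop{\rm Re}}
\renewcommand\Im{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unique normal forms for area-preserving maps at an arbitrary
resonant elliptic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a unique formal normal form for an area-preserving map at a resonant
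elliptic fixed point, with no non-degeneracy assumption. The interpolating
Hamiltonian may have any degeneracy, including a non-isolated critical point.
The complete set of formal invariants consists of finitely many polynomials and
finitely many power series in one variable, and the number of the series is
given by an explicit formula.

We also show that every such Hamiltonian can be made a trigonometric polynomial
in the angle, give closed formulae for a class which contains all weak
resonances with non-zero twist, and determine when the normal form of an
unfolding is unique.
\end{abstract}

\section{Introduction}

The local study of an area-preserving map usually begins with a formal change of
variables which removes as many Taylor coefficients as possible. At a resonant
fixed point the classical procedure stops too early, since different classical
normal forms may represent the same map. A further reduction is needed before
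the coefficients become invariants. Gelfreich and Gelfreikh \cite{GG09} carried
out this reduction at a generic resonant elliptic fixed point. Here we do it at
every resonant elliptic fixed point.

Let $F$ be a smooth or analytic area-preserving map of the plane. Assume that
$F(0)=0$, that $DF(0)$ is the rotation $R_\alpha$, and that $e^{i\alpha}$ is a
primitive root of unity of order $n\ge3$. Put $z=x+iy=\sqrt{2I}\,e^{i\varphi}$.
By the classical theory (see \cite{AKN} and \cite[Sections 1 and 3]{GG09}) a
formal canonical change of variables conjugates $F$ to $R_\alpha\circ\Phi^1_h$,
where $\Phi^1_h$ is the time-one map of a real formal Hamiltonian
\begin{equation}\label{Eq:h}
h=\sum_{\substack{k+l\ge3\\ k\equiv l\ (\mathrm{mod}\ n)}}h_{kl}z^k\bar z^l .
\end{equation}
Series invariant under $R_\alpha$ are called \emph{resonant}. If $h=0$, the map
is formally linear and there is nothing to classify, so we assume $h\ne0$.
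The known unique normal forms depend on the twist coefficient $h_{22}$ and the
resonant coefficient $h_{n0}$.

\medskip
\textbf{1. Generic fixed point.} If $n\ge4$ and $h_{22}h_{n0}\ne0$, the main
theorem of \cite{GG09} reduces $h$ to
\begin{equation}\label{Eq:GG}
I^2A(I)+I^{n/2}B(I^2)\cos n\varphi ,\qquad B(0)>0,
\end{equation}
with unique series $A$ and $B$. There is a similar form for $n=3$ when
$h_{30}\ne0$.

\medskip
\textbf{2. Degenerate fixed point.} The same authors treated a degenerate twist
under the assumption $h_{n0}\ne0$ in \cite{GG14}. Gelfreikh \cite{G17} found a
unique form with two harmonics when $h_{n0}=0$, $h_{22}\ne0$ and
$h_{n+1,1}^2\ne4h_{22}h_{2n,0}$. That paper also gives a simplified form, with
no claim of uniqueness, when the leading term of $h$ is $h_{22}z^2\bar z^2$.

\medskip
All these results need one of the two coefficients to be non-zero. To state a
result for all $h$ we use two integers. Let $q$ be the largest integer such that
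$h=\pm K^q$ for a real resonant series $K$. Let $g$ be the product of the
distinct irreducible factors of $h$, and write
$(a\cdot b)=\dim\C[[x,y]]/(a,b)$. After a rotation $x$ does not divide $h$, and
we put
\begin{equation}\label{Eq:nu}
\nu=q+\frac{(h\cdot\partial_yg)-(h\cdot x)}{n}\,.
\end{equation}
Our main result is the following.

\begin{theorem}\label{Thm:main}
Every map $F$ with a resonant elliptic fixed point and $h\ne0$ is formally
conjugate to $R_\alpha\circ\Phi^1_H$ with
\begin{equation}\label{Eq:main}
H=f\,\bigl(e_1c_1(f)+e_2c_2(f)+\dots+e_\nu c_\nu(f)\bigr).
\end{equation}
Here $f$ is a real resonant polynomial, $e_1=1,e_2,\dots,e_\nu$ are real
homogeneous resonant polynomials, $c_j\in\R[[t]]$ and $c_1(0)=1$. The
polynomials obey the rules of Definition~\ref{Def:nf}. With these rules:
\begin{itemize}
\item two maps with the same $\alpha$ are formally canonically conjugate if and
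only if their Hamiltonians $H$ differ by a rigid rotation of the plane;
\item for a given basis $e_1,\dots,e_\nu$ the series $c_j$ are determined by
$H$, and the series $c_j(t)-c_j(0)$ can be prescribed arbitrarily.
\end{itemize}
\end{theorem}

Thus, apart from finitely many constants, a resonant map has exactly $\nu$ formal
invariants, each a power series in one variable. If $h$ has no multiple factors
and $\mu$ is its Milnor number, then $q=1$, and Teissier's identity
$(h\cdot\partial_yh)=\mu+(h\cdot x)-1$ (see \cite{Wall}) gives
\[
\nu=1+\frac{\mu-1}{n}\,.
\]
For a generic weak resonance $\mu=2n+1$ and $\nu=3$. This agrees with
\eqref{Eq:GG}, which involves $B$ and the even and odd parts of $A$. At the other
extreme, $h=I^m$ gives $\nu=m$, and $h=x^2y^2$ with $n=4$ gives $\nu=1$.

The theorem does not list $f$ and $e_j$ in a table. They are found from the
factors of $h$ by linear algebra, one degree at a time, and \eqref{Eq:nu} tells
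us when all the $e_j$ have been found. All statements are formal, and we make no
claim about convergence.

The proof has two sources besides \cite{GG09}. Baider \cite{Baider} showed that
unique normal forms exist in an abstract sense, and our Lemma~\ref{Le:elim} is a
version of his argument. It does not describe the terms which remain. For a
function with an \emph{isolated} critical point and no symmetry, Fran\c coise
\cite{Fr} and Varchenko \cite{Va} classified volume forms by $\mu$ series in that
function; see also the versality theorems of Colin de Verdi\`ere \cite{CdV} and
Garay \cite{Ga}. When $h$ has no multiple factors, Theorem~\ref{Thm:main} is an
equivariant relative of these results. They rest on the freeness of the Brieskorn
module, which was extended to non-reduced plane curves by Barlet \cite{Ba}; see
also \cite{BS}. Lemma~\ref{Le:ker} and Proposition~\ref{Pro:nu} are formal
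equivariant counterparts of that freeness and of the formula for the rank. We
prove them directly.

\subsection*{Normal forms with finitely many harmonics}

The form \eqref{Eq:GG} contains a single harmonic of $\varphi$. This feature is
lost in general (Remark~\ref{Re:two}), but finitely many harmonics always
suffice. Consider Hamiltonians
\begin{equation}\label{Eq:trig}
H=A(I)+\sum_{j=1}^{s}I^{nj/2}\bigl(B_j(I)\cos nj\varphi+C_j(I)\sin nj\varphi\bigr),
\qquad C_s=0,
\end{equation}
where $A,B_j,C_j\in\R[[I]]$.

\begin{theorem}\label{Thm:trig}
\begin{enumerate}
\item If $h$ starts with terms of degree $d$, then $F$ is formally conjugate to
$R_\alpha\circ\Phi^1_H$ with $H$ of the form \eqref{Eq:trig} and $s\le d/2$.
\item Let $m\ge2$, $s\ge1$ and $2m<ns$. Suppose that $h$ can be chosen as
\begin{equation}\label{Eq:ms}
h=aI^m+bI^{ns/2}\cos ns\varphi+\dots,\qquad ab\ne0,
\end{equation}
where the dots contain only terms $I^{k+nj/2}e^{\pm inj\varphi}$, $j,k\ge0$, with
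$k/m+j/s>1$. Then $H$ can be taken in the form \eqref{Eq:trig} with this $s$, so
that
\begin{itemize}
\item $A=aI^m+O(I^{m+1})$ and $B_s(0)=|b|$;
\item $B_j$ and $C_j$ contain no powers $I^k$ with $k\equiv-1\pmod m$;
\item for $j<s$ they contain only powers $I^k$ with $k/m+j/s>1$.
\end{itemize}
The map determines $m$ and $s$, and it determines $H$ up to shifts of $\varphi$
by multiples of $2\pi/(ns)$.
\item If the leading term of $h$ is $aI^2$, then either part 2 applies with $m=2$
and some $s$, or $H$ can be taken equal to a uniquely defined series $A(I)$.
\end{enumerate}
\end{theorem}

Part 3 covers every weak resonance ($n\ge5$) with non-zero twist. For $m=2$ and
$s=1$ part 2 is \eqref{Eq:GG}. The case $s=1$ belongs to \cite{GG09,GG14}, and
the case $m=s=2$ to \cite{G17}.

\subsection*{Unique normal forms for families}

Let $F_\varepsilon$ be an unfolding of $F$ with any finite number of parameters
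and with the fixed point at the origin. Changes of variables are now formal in
$\varepsilon$ as well, and they do not change $\varepsilon$. We fix the
Hamiltonian $H$ of $F_0$, and uniqueness refers to changes which are tangent to
the identity at $\varepsilon=0$. Let $\cH$ be the space of real resonant series
and $\cH_k$ its subspace of series of order at least $k$.

\begin{theorem}\label{Thm:fam}
Let $N$ be a complement to $\{H,\cH\}$ in $\cH_2$. Then $F_\varepsilon$ is
formally conjugate to $R_\alpha\circ\Phi^1_{H_\varepsilon}$ with
\begin{equation}\label{Eq:fam}
H_\varepsilon=H+\sum_{|k|\ge1}\varepsilon^kH_k,\qquad H_k\in N .
\end{equation}
This form is unique for all unfoldings of $F$ if and only if $q=1$. In particular,
it is unique in the following two cases.
\begin{itemize}
\item If $H$ is given by \eqref{Eq:main} and has no multiple factors, one can take
$H_\varepsilon=\sum_{j=1}^\nu e_j\tilde c_j(f,\varepsilon)$ with
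$\tilde c_j(t,0)=tc_j(t)$ and $\tilde c_1(0,\varepsilon)=0$.
\item If $H$ is given by part 2 of Theorem~\ref{Thm:trig}, one can take
$H_\varepsilon$ of the form \eqref{Eq:trig}, with coefficients depending on
$\varepsilon$, with $A(0,\varepsilon)=0$, and with no powers $I^k$,
$k\equiv-1\pmod m$, in $B_j$ and $C_j$.
\end{itemize}
\end{theorem}

We do not study the additional reduction which some families admit when $q>1$.

\subsection*{Structure of the paper}

Section~\ref{Se:Lie} reduces the problem to Hamiltonians and contains a general
elimination lemma. In Section~\ref{Se:hom} we describe the kernel and the
cokernel of the homological operator. Theorems~\ref{Thm:main}, \ref{Thm:trig}
and~\ref{Thm:fam} are proved in Sections~\ref{Se:gen}, \ref{Se:trig}
and~\ref{Se:fam} respectively.

\section{Lie series and initial terms}\label{Se:Lie}

\subsection{Formal interpolation}

We write $\cO=\R[[x,y]]$, $\cO_\C=\C[[x,y]]$ and
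\[
L_\chi a=\{a,\chi\}=a_x\chi_y-a_y\chi_x=-2i(a_z\chi_{\bar z}-a_{\bar z}\chi_z),
\qquad a\circ\Phi^1_\chi=e^{L_\chi}a .
\]
Since $n\ge3$, we have $\cH=\R\oplus\cH_2=\R\oplus\R I\oplus\cH_3$. We use the
interpolation theorem \cite[Theorem 3.1]{GG09}: a real formal area-preserving map
tangent to the identity equals $\Phi^1_\chi$ for a unique real series $\chi$ of
order at least $3$.

Let $G$ be the group of formal canonical maps which commute with $R_\alpha$, and
let $G_1\subset G$ consist of those tangent to the identity. The identity
$\Psi^{-1}\circ\Phi^1_\chi\circ\Psi=\Phi^1_{\chi\circ\Psi}$ and the uniqueness of
interpolation give $G_1=\{\Phi^1_\chi:\chi\in\cH_3\}$. The linear part of an
element of $G$ is a rotation, so every element of $G$ is a rotation composed with
an element of $G_1$.

\begin{lemma}\label{Le:red}
Let $h,h'\in\cH_3$. A formal canonical map $\Psi$ satisfies
$\Psi^{-1}\circ R_\alpha\circ\Phi^1_h\circ\Psi=R_\alpha\circ\Phi^1_{h'}$ if and
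only if $\Psi\in G$ and $h'=h\circ\Psi$.
\end{lemma}

\begin{proof}
The $n$-th power of the equation reads $\Phi^1_{nh\circ\Psi}=\Phi^1_{nh'}$, hence
$h'=h\circ\Psi$. The equation itself then reduces to
$\Psi^{-1}\circ R_\alpha\circ\Psi=R_\alpha$. The converse is clear.
\end{proof}

So we have to classify the orbits of $G$ in $\cH_3$.

\subsection{Elimination of initial terms}

Let $V=\prod_kV_k$ be a product of finite-dimensional spaces, indexed by a
discrete set of non-negative numbers. A sequence in $V$ converges if each of its
components stabilises. The \emph{initial term} $\ini v$ is the lowest non-zero
component of $v$. For a subspace $T$, let $\ini T$ be the closed graded subspace
spanned by the initial terms of its elements. If $T$ is closed and $N$ is a
graded complement to $\ini T$, successive elimination gives $V=T\oplus N$.

We shall use a standard property of such (linearly compact) spaces: a continuous
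linear map between them has a closed image and is open onto that image
\cite[Chapter II]{Lef}.

Put $S(\xi)=\sum_{j\ge0}\xi^j/(j+1)!$. If an operator $\xi$ increases the order,
then $S(\xi)$ is invertible and preserves initial terms, and
\begin{equation}\label{Eq:S}
e^\xi v-v=S(\xi)\,\xi v .
\end{equation}

\begin{lemma}\label{Le:elim}
Let $\fg$ be a closed Lie algebra of operators on $V$ which increase the order.
Then $\ini(\fg v)$ is the same at all points of the orbit $(\exp\fg)v$. This
orbit meets each graded complement $N$ to $\ini(\fg v)$ at exactly one point.
\end{lemma}

\begin{proof}
By the Campbell--Hausdorff formula $\exp\fg$ is a closed group. Each
$\gamma\in\exp\fg$ preserves initial terms and satisfies
$\fg\gamma v=\gamma\fg v$. This gives the first claim. If $v$ and $e^\xi v$ are
distinct points of $N$, then \eqref{Eq:S} shows that $\ini(\xi v)\in N$, which is
impossible.

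Suppose that the components of $\gamma v$ of order less than $k$ lie in $N$.
Choose $\xi_k\in\fg$ such that $\xi_kv$ has order at least $k$ and
$(\gamma v+\xi_kv)_k\in N$. Then the components of $\gamma e^{\xi_k}v$ lie in $N$
up to order $k$ inclusive. Since $\xi_kv\to0$ and the map $\xi\mapsto\xi v$ is
open onto its image, we can choose $\xi_k\to0$. The product of the $e^{\xi_k}$
then converges in $\exp\fg$ and takes $v$ into $N$.
\end{proof}

Until Section~\ref{Se:trig} the grading is by the usual degree.

\section{The homological operator}\label{Se:hom}

In this section $H$ is any non-zero element of $\cH_3$, and $g$, $q$, $K$, $\nu$
are associated with $H$ as in the Introduction.

\subsection{Branches of the zero level}

Over $\C$ the series $H$ equals $\prod_\beta p_\beta^{r_\beta}$ times a unit,
where the $p_\beta$ are distinct and irreducible. Let $v_\beta(a)$ be the exponent
of $p_\beta$ in a series or in a quotient of series $a$.

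We recall two facts on plane curves (see \cite{Wall}). Each branch $p_\beta=0$ has
a primitive parametrisation by series in a variable $\tau$, and $(p_\beta\cdot a)$
is the order in $\tau$ of the restriction of $a$. If $w$ is a product of distinct
$p_\beta$, restriction embeds $\cO_\C/(w)$ into
$\bigoplus_{p_\beta\mid w}\C[[\tau]]$, and the image contains
$\bigoplus\tau^l\C[[\tau]]$ for large $l$.

The Hamiltonian field of $g$ is tangent to each branch and does not vanish on it
identically. So on the branch $\{g,a\}=\xi_\beta(\tau)\,da/d\tau$ with
$\xi_\beta\ne0$. Put $\kappa_\beta=\ord\xi_\beta$. Taking $a=x$, where $x$ does
not divide $H$, we get
$\kappa_\beta-1=(p_\beta\cdot\partial_yg)-(p_\beta\cdot x)$. Hence
\begin{equation}\label{Eq:nu2}
\nu=q+\frac1n\sum_\beta r_\beta(\kappa_\beta-1).
\end{equation}
Define
\[
Da=\frac{\{H,a\}}{H},\qquad Xa=g\,Da .
\]
The product rule shows that $X$ is a derivation of $\cO_\C$ which preserves each
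ideal $(p_\beta)$. It also shows that on the branch $p_\beta=0$
\begin{equation}\label{Eq:X}
Xa=r_\beta\,\xi_\beta\,\frac{da}{d\tau}\qquad\text{whenever }v_\beta(a)\ge0 .
\end{equation}
Let $\cK$ be the space of all elements of $\cH$ divisible by $g$. Then
$D\cK\subset\cH$, and we put
\[
W(H)=D\cK+H\cH .
\]
This is a closed subspace of $\cH$. It satisfies
\begin{equation}\label{Eq:Winv}
W(H\circ\Psi)=W(H)\circ\Psi\quad(\Psi\in G),\qquad
W(H+H^2w)=W(H)\quad(w\in\cH).
\end{equation}
The second identity holds because $\{Hw,\chi\}\in H\cH$ for $\chi\in\cK$.

We also note that $D\cK=D(\cK\cap\cH_3)$. Indeed, an element of $\cK$ of order two
is irreducible over $\R$. If such an element exists, $H$ is its power times a
unit. Then $K\in\cK$ has order two, and $DK=0$. In particular, $W(H)$ contains no
units.

\subsection{The kernel}

\begin{lemma}\label{Le:ker}
Let $\chi\in\cH$ and $k\ge0$. If $H^{k+1}$ divides $\{H,\chi\}$, then
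\[
\chi=\phi(K)+H^k\chi',
\]
where $\phi$ is a real polynomial of degree at most $kq$ and $\chi'\in\cK$.
Consequently $\{H,\chi\}=H^{k+1}D\chi'$. Moreover, $\{H,\chi\}=0$ if and only if
$\chi\in\R[[K]]$.
\end{lemma}

\begin{proof}
Call a rational number $c$ admissible if some quotient of two elements of $\cH$
has the divisor $c\dv H$. The admissible numbers form a group which contains
$\mathbb Z$ and lies in $r_\beta^{-1}\mathbb Z$. Up to a sign, a unit of $\cH$ has
roots of all orders in $\cH$. Hence this group is $q^{-1}\mathbb Z$.

Let $c=\min_\beta v_\beta(\chi)/r_\beta$. If $c>k$, then $H^kg$ divides $\chi$ and
we are done. Let $c\le k$, and take an integer $l\ge1$ such that $lc$ is an
integer. The quotient $\theta=\chi^l/H^{lc}$ has no poles, so it is a power
series. On a branch where the minimum is attained we have $v_\beta(\theta)=0$,
while
\[
X\theta=l\,\theta\,\frac{g\,\{H,\chi\}}{H\chi}
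\qquad\text{gives}\qquad v_\beta(X\theta)\ge1+(k-c)r_\beta\ge1 .
\]
By \eqref{Eq:X}, $\theta$ is a non-zero constant on this branch. Hence
$\theta(0)\ne0$ and $\dv\chi=c\dv H$. So $c$ is admissible and $\chi=K^{cq}U$ for
a unit $U\in\cH$.

Replace $\chi$ by $\chi-U(0)K^{cq}$. This does not change $\{H,\chi\}$ and does
not decrease $c$. If $c$ stayed the same, the argument above would show that
$U-U(0)$ is a unit. So $c$ increases, and after finitely many steps $c>k$. The
last claim follows by letting $k\to\infty$.
\end{proof}

\subsection{The cokernel}

\begin{proposition}\label{Pro:nu}
The codimension of $W(H)$ in $\cH$ equals $\nu$.
\end{proposition}

\begin{proof}
For any product $p$ of the $p_\beta$ we have
\begin{equation}\label{Eq:Dp}
D(pg\psi)=p\Bigl(X\psi+\psi\,\frac{X(pg)}{pg}\Bigr)\in p\,\cO_\C .
\end{equation}
So $D$ induces a map $\bar D$ from $V_0=g\cO_\C/Hg\cO_\C$ to
$V_1=\cO_\C/H\cO_\C$. It commutes with the cyclic group $\Gamma$ generated by
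$R_\alpha$. On the real invariant parts its cokernel is $\cH/W(H)$, and by
Lemma~\ref{Le:ker} with $k=1$ its kernel has the basis $K,\dots,K^q$.

Write $[M]$ for the character of a finite-dimensional representation $M$ of
$\Gamma$. In view of \eqref{Eq:nu2}, it suffices to prove two statements about
$\iota=[\coker\bar D]-[\ker\bar D]$. The first is that $\iota$ is well defined and
has dimension $\sum r_\beta(\kappa_\beta-1)$. The second is that all $n$
irreducible characters occur in $\iota$ with the same multiplicity.

\emph{The dimension.} Choose a chain of ideals $(p)$ from $(1)$ to $(H)$ in which
each step multiplies $p$ by the product $w$ of the branches in one
$\Gamma$-orbit. The branch $\beta$ is used in $r_\beta$ steps. By \eqref{Eq:Dp},
the chain filters $\bar D$, with successive quotients
\[
M_0=pg\cO_\C/pgw\cO_\C\longrightarrow M_1=p\cO_\C/pw\cO_\C .
\]
Identify both spaces with $\cO_\C/(w)$. For a branch $\beta$ of $w$ put
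$\Theta=(pg)^{r_\beta}/H^{v_\beta(pg)}$, so that $v_\beta(\Theta)=0$. Since
$XH=0$, formulae \eqref{Eq:X} and \eqref{Eq:Dp} show that on this branch the map
is
\[
\psi\mapsto\xi_\beta\Bigl(r_\beta\psi'+\frac{\Theta'}{\Theta}\,\psi\Bigr),
\]
where the prime denotes $d/d\tau$. It sends $\tau^l$ to a series of order exactly
$l+\kappa_\beta-1$ unless $r_\beta l+\ord\Theta=0$. So for large $l$ it is a
bijection between the $\Gamma$-stable submodules
\[
A_0=\bigoplus\tau^l\C[[\tau]]\subset M_0
\qquad\text{and}\qquad
A_1=\bigoplus\tau^{l+\kappa_\beta-1}\C[[\tau]]\subset M_1 ,
\]
which have finite codimension. The index is additive along a filtration, hence
\begin{equation}\label{Eq:iota}
\iota=\sum_{\text{steps}}\bigl([M_1/A_1]-[M_0/A_0]\bigr).
\end{equation}
This proves the first statement.

\emph{The multiplicities.} Choose $c\in\C$ such that $\eta=\bar z+cz^{n-1}$ does
not divide $H$. The group acts on $\eta$ by a character $\sigma$ of order $n$.
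Multiplication by $\eta$ is injective on $M_j$ and has a finite-dimensional
cokernel. Computing $[M_j/\eta A_j]$ in two ways, we get
\[
(1-\sigma)[M_j/A_j]=[M_j/\eta M_j]-[A_j/\eta A_j],\qquad j=0,1 .
\]
By \eqref{Eq:X}, $X\eta/\eta$ has order $\kappa_\beta-1$ on the branch $\beta$.
So multiplication by the $\Gamma$-invariant quotient $D\eta/\eta$ is an
equivariant isomorphism of modules $A_0\to A_1$. Therefore
$[A_0/\eta A_0]=[A_1/\eta A_1]$, and \eqref{Eq:iota} gives
\[
(1-\sigma)\iota=[V_1/\eta V_1]-[V_0/\eta V_0].
\]
Now $\cO_\C/(\eta)=\C[[z]]$, and the image of $H$ in this ring is invariant, so
its order is a multiple of $n$. Thus $V_1/\eta V_1$ is a multiple of the regular
representation. The space $V_0/\eta V_0$ is its twist by a character, so the two
are isomorphic. Hence $\sigma\iota=\iota$, which is the second statement.
\end{proof}

\section{Resonances of arbitrary degeneracy}\label{Se:gen}

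We first normalise the zero level of $H$, and then $H$ itself. To make the choice
of complements canonical, we declare the monomials $z^k\bar z^l$ orthonormal.
Rotations preserve this scalar product. Orthogonality of series will always be
understood degree by degree.

Grouping the real irreducible factors of $H$ by their multiplicities, we write
\[
H=U\prod_rg_r^{\,r}.
\]
Here $r$ runs over a finite set, $U$ is a unit, and the $g_r\in\cO$ are pairwise
coprime non-units without multiple factors. The ideal $(g_r)$ is invariant under
$R_\alpha$. So $R_\alpha$ multiplies $\ini g_r$ by a real root of unity
$\epsilon_r=\pm1$. Replacing $g_r$ by a multiple of
$\sum_{k=1}^n\epsilon_r^k\,g_r\circ R_\alpha^k$, we achieve
\[
g_r\circ R_\alpha=\epsilon_rg_r,\qquad \|\ini g_r\|=1 .
\]
We call such a tuple $\mathbf g=(g_r)$ a \emph{system of factors} of $H$. Each
$g_r$ is defined up to a factor from $\pm(1+\cH_2)$.

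Let $V$ be the space of tuples $(a_r)$ with $a_r\in\cO$ and
$a_r\circ R_\alpha=\epsilon_ra_r$. Consider the Lie algebra $\fg$ of the operators
\[
(a_r)\mapsto(\{a_r,\chi\}+w_ra_r),\qquad\chi\in\cH_3,\quad w_r\in\cH_2 .
\]
It satisfies the assumptions of Lemma~\ref{Le:elim}. Its group consists of the
maps $(a_r)\mapsto(U_r\cdot a_r\circ\Psi)$ with $U_r\in1+\cH_2$ and
$\Psi\in G_1$. We call $\mathbf g$ \emph{normalised} if it is orthogonal to
$\ini(\fg\mathbf g)$. Changing the sign of a component preserves this property.

\begin{lemma}\label{Le:poly}
A normalised system of factors consists of polynomials.
\end{lemma}

\begin{proof}
On a branch of $g_r$ the bracket $\{g_r,\chi\}$ equals $d\chi/d\tau$ times a fixed
non-zero series. For large $l$, the restrictions of $\chi\in\cO_\C$ to all the
branches can be prescribed independently in $\tau^l\C[[\tau]]$. So the map
$\chi\mapsto(\{g_r,\chi\})$ from $\cO_\C$ to $\bigoplus_r\cO_\C/(g_r)$ has a
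finite-dimensional cokernel.

Taking real parts and averaging over the rotations, we see that the tuples
$(\{g_r,\chi\}+w_rg_r)$ with $\chi,w_r\in\cH$ have finite codimension in $V$. The
conditions $\chi\in\cH_3$ and $w_r\in\cH_2$ add a finite number to the
codimension. Thus $\ini(\fg\mathbf g)$ contains all homogeneous tuples of large
degree.
\end{proof}

Let $E(H)$ be the orthogonal complement to $\ini W(H)$ in $\cH$. By
Proposition~\ref{Pro:nu}, it has a basis of homogeneous polynomials
$e_1=1,e_2,\dots,e_\nu$. By \eqref{Eq:Winv}, it does not change when $H$ is
transformed by $G_1$.

\begin{definition}\label{Def:nf}
A Hamiltonian $H\in\cH_3\setminus\{0\}$ is in normal form if it has a normalised
system of factors $\mathbf g$ and
\[
H=\sum_{k\ge0}f^{k+1}U_k,\qquad U_k\in E(H),
\]
where $f$ is the constant multiple of $\prod g_r^{\,r}$ such that $\ini f=\ini H$.
\end{definition}

The polynomial $f$ is resonant, because it is invariant up to a sign and its
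initial term is resonant. Expanding the $U_k$ in the basis $e_j$, we obtain
\eqref{Eq:main}.

\begin{proposition}\label{Pro:gen}
Every non-zero orbit of $G_1$ in $\cH_3$ contains exactly one Hamiltonian in
normal form.
\end{proposition}

\begin{proof}
By Lemma~\ref{Le:elim}, after a change from $G_1$ we may assume that $H$ has a
normalised system of factors $\mathbf g$. Write $H=fU$, where $U(0)=1$, and put
$E=E(H)$. All further changes are generated by elements of $\cK\cap\cH_3$. They
preserve each ideal $(g_r)$, so $\mathbf g$, $f$ and $E$ stay the same. We keep
the letters $H$ and $U$ for the transformed series.

To obtain $U_0$, apply Lemma~\ref{Le:elim} to the operators on $\cH$ given by
\[
a\mapsto f^{-1}\{fa,\chi\}+fwa,\qquad\chi\in\cK\cap\cH_3,\quad w\in\cH .
\]
They increase the order and form a closed Lie algebra. Its group consists of the
maps $a\mapsto(1+fw)f^{-1}\bigl((fa)\circ\Phi^1_\chi\bigr)$. The images of $U$
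under the Lie algebra fill the space $U\,W(H)$, whose initial space is
$\ini W(H)$. So we can achieve $H\equiv fU_0\pmod{f^2}$ with $U_0\in E$.

Now let $k\ge1$ and suppose that
\[
H=fU_0+\dots+f^kU_{k-1}+f^{k+1}a,\qquad U_j\in E,\quad a\in\cH .
\]
The spaces $U^{k+1}W(H)$ and $W(H)$ have the same initial terms. Hence
$\cH=E\oplus U^{k+1}W(H)$, and we can write
\[
a=U_k-U^{k+1}(D\chi+Hw),\qquad U_k\in E,\quad\chi\in\cK,\quad w\in\cH .
\]
Put $L=L_{H^k\chi}$. Then $LH=H^{k+1}D\chi$. Also $Lb\in H^k\cH$ for all
$b\in\cH$, because $H$ divides $\chi\{b,H\}$. It follows that $L$ maps $H^j\cH$
into $H^{j+k}\cH$. Therefore
\[
e^LH\equiv H+H^{k+1}D\chi\equiv fU_0+\dots+f^{k+1}U_k\pmod{f^{k+2}} .
\]
The orders of the generators $H^k\chi$ tend to infinity, so the composition of the
changes converges. This proves existence.

Suppose that $H$ and $H'=e^{L_\chi}H$ are both in normal form, where
$\chi\in\cH_3$. After a change of signs, their normalised systems of factors lie
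in one orbit of $\exp\fg$, so they coincide by Lemma~\ref{Le:elim}. Thus $H$ and
$H'$ have the same $f$, as well as the same $E$. The operator $e^{L_\chi}$
preserves the ideal $(f)$, hence so does its logarithm $L_\chi$. Since $L_\chi$ is
a derivation, $S=S(L_\chi)$ and $S^{-1}$ preserve every ideal $(f^j)$.

If $H'\ne H$, then by \eqref{Eq:S}
\[
S\{H,\chi\}=H'-H=f^{k+1}e+f^{k+2}b
\]
for some $k\ge0$, $e\in E\setminus\{0\}$ and $b\in\cH$. So $H^{k+1}$ divides
$\{H,\chi\}$, and Lemma~\ref{Le:ker} gives $\{H,\chi\}\in H^{k+1}D\cK$. Since
$S^{-1}(f^{k+2}b)\in H^{k+2}\cH$, we obtain
\[
f^{k+1}e=S(H^{k+1}w)\qquad\text{for some }w\in W(H).
\]
Comparing the initial terms we get $\ini e=\ini w$. This contradicts the
definition of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Existence follows from Proposition~\ref{Pro:gen} and Lemma~\ref{Le:poly}. A
rotation takes normal forms to normal forms, since it is canonical and preserves
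the scalar product. So Lemma~\ref{Le:red} and Proposition~\ref{Pro:gen} give the
criterion for conjugacy.

The proof of the proposition shows that $H$ determines $f$. It then determines
all the $U_k$, because $E\cap f\cH=0$. Finally, a change of $U_1,U_2,\dots$ within
$E$ adds an element of $H^2\cH$ to $H$. By \eqref{Eq:Winv} it affects neither
$\mathbf g$ nor $E$, so the result is again a normal form. By Borel's lemma and
averaging it is the Taylor series of a smooth invariant Hamiltonian, and so it is
realised by a smooth map.
\end{proof}

\section{Trigonometric normal forms}\label{Se:trig}

Put $u=z^n$. Up to a constant, each resonant monomial is $u^jI^k$ or
$\bar u^jI^k$. For a rational $\rho$ with $0<\rho<n/2$, we give these monomials
the $\delta$-order $k+\rho j$. Equivalently,
\[
\delta(z^k\bar z^l)=\frac{k+l}2-\Bigl(\frac12-\frac\rho n\Bigr)|k-l| .
\]
This non-linear grading was introduced in \cite{GG09} with $\rho=2$, and it was
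used in \cite{G17} with $\rho=1$. By the triangle inequality, the product of
monomials of $\delta$-orders $\delta_1$ and $\delta_2$ has $\delta$-order at least
$\delta_1+\delta_2$, and their bracket has $\delta$-order at least
$\delta_1+\delta_2-1$. Both inequalities are strict if one monomial contains $u$
and the other contains $\bar u$. The remaining brackets are given by
\begin{equation}\label{Eq:br}
\{u^jI^k,u^lI^p\}=in(kl-jp)\,u^{j+l}I^{k+p-1}
\end{equation}
and its complex conjugate. So Lemma~\ref{Le:elim} applies to the algebra
$\fg_\rho$ of the operators $L_\chi$, where $\chi\in\cH$ contains only terms with
$\delta>1$. Note that such $\chi$ lie in $\cH_3$. In this section initial terms
refer to the $\delta$-order.

\begin{proof}[Proof of part 1 of Theorem~\ref{Thm:trig}]
Let $w$ be the least value of $k+(n-1)l$ over the non-zero coefficients $h_{kl}$.
Then $w=ns$ for an integer $s\ge1$. Since $h$ is real, it contains a monomial with
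$k+l=d$ and $l\le d/2$. Hence $w\le d+(n-2)d/2$, that is, $s\le d/2$.

Let $\chi=cu+\bar c\bar u$. At $\bar z=0$ the components of $\Phi^1_\chi$ are
$z+O(z^2)$ and $2inc\,z^{n-1}+O(z^n)$. So at $\bar z=0$
\[
h\circ\Phi^1_\chi=z^{ns}\sum_{k+(n-1)l=ns}h_{kl}(2inc)^l+O(z^{ns+1}).
\]
Choose $c$ so that the sum is not zero, and make it positive by a rotation. For
$\rho=1/(s+1)$ the initial term of the new Hamiltonian $H$ is then
$b(u^s+\bar u^s)$ with $b>0$.

By \eqref{Eq:br}, the generators $u^jI^{k+1}$ and their conjugates show that
$\ini(\fg_\rho H)$ contains the real and imaginary parts of $u^{s+j}I^k$ for
$j\ge1$, $k\ge0$. The generators $I^{k+1}$ show that it contains $\Im u^sI^k$ for
$k\ge1$. Choose a graded complement inside the span of the remaining real
monomials and apply Lemma~\ref{Le:elim}. The initial term does not change, so
$\Im u^s$ is absent too, and the result has the form \eqref{Eq:trig}.
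\end{proof}

For part 2 take $\rho=m/s$. After a rotation and a change of notation, the initial
term of \eqref{Eq:ms} is $aI^m+b(u^s+\bar u^s)$ with $b>0$. Let $N_{m,s}$ be the
closed real span of all the powers $I^k$, $k\ge0$, and of
\[
\Re u^jI^k\quad(1\le j\le s),\qquad \Im u^jI^k\quad(1\le j<s),
\qquad k\not\equiv-1\pmod m .
\]

\begin{proposition}\label{Pro:ms}
Let $H\in\cH$ have the initial term $aI^m+b(u^s+\bar u^s)$. Then $N_{m,s}$ is a
graded complement to $\ini\{H,\cH\}$, and $\ini(\fg_\rho H)$ is the part of
$\ini\{H,\cH\}$ with $\delta>m$. Only the series in $H$ commute with $H$.
\end{proposition}

\begin{proof}
For a $\delta$-homogeneous $\chi$, let $\Lambda\chi$ be the part of $\{H,\chi\}$ of
$\delta$-order $\delta(\chi)+m-1$. By \eqref{Eq:br},
\begin{align*}
\Lambda(u^jI^k)&=in\bigl(amj\,u^jI^{k+m-1}-bsk\,u^{j+s}I^{k-1}\bigr),\qquad j\ge1,\\
\Lambda(I^k)&=2nbsk\,\Im u^sI^{k-1}.
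\end{align*}
The monomials of $P=u\,\C[u,I]$ split into chains
\[
x_l=u^{j+ls}I^{k-lm},\qquad 0\le l\le\lfloor k/m\rfloor ,
\]
one for each pair $(j,k)$ with $1\le j\le s$ and $k\ge0$. Put $y_l=x_l/I^{m-1}$
whenever this is a monomial. Every monomial of $P$ arises as $y_l$ for exactly one
chain and one $l$. We have $\Lambda y_l=\alpha_lx_l+\beta_lx_{l+1}$, where
$\alpha_l\ne0$, and $\beta_l=0$ only when $y_l$ does not contain $I$.

If $k\equiv-1\pmod m$, then $y_l$ exists for all $l$ and the last $\beta_l$
vanishes. The vectors $\Lambda y_l$ then form a basis of the span of the chain.
Otherwise $y_l$ exists for all $l$ except the last, and all $\beta_l\ne0$. The
vectors $\Lambda y_l$ then form a basis together with $x_0$. Thus $\Lambda$ is
injective on $P$, and $\Lambda P$ has a complement spanned by $u^jI^k$ with
$1\le j\le s$ and $k\not\equiv-1$.

A real resonant polynomial is a sum of a polynomial in $I$ and $p+\bar p$ with
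$p\in P$. The element $\Lambda(I^{k+1})$ removes $\Im u^sI^k$ from the complement
if $k\not\equiv-1$. If $k\equiv-1$, it adds one dimension to the kernel instead.
So $N_{m,s}$ is a complement to the image of $\Lambda$. The kernel is
one-dimensional in each $\delta$-order $lm$, $l\ge0$, and is zero in the other
orders. It is therefore spanned by the elements $\ini(H^l)$.

If $\ini\chi$ lies in the kernel, we can raise the $\delta$-order of $\chi$ by
subtracting a multiple of $H^l$, which does not change $\{H,\chi\}$. If this
process never stops, then $\chi\in\R[[H]]$. If it stops, then
$\ini\{H,\chi\}$ lies in the image of $\Lambda$. All the claims follow.
\end{proof}

\begin{proof}[Proof of parts 2 and 3 of Theorem~\ref{Thm:trig}]
By Lemma~\ref{Le:elim} and Proposition~\ref{Pro:ms}, the orbit of $h$ under
$\exp\fg_\rho$ contains exactly one Hamiltonian of the form stated in part 2. We
must show that the larger group $G$ identifies no further normal forms, apart from
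the stated shifts.

Let $H$ and $H'$ be equivalent normal forms of types $(m,s)$ and $(m',s')$, with
$s\le s'$. Their terms of lowest usual degree are $aI^m$ and $a'I^{m'}$, so $m=m'$
and $a=a'$. Write $H'=e^{L_\chi}\tilde H$, where $\tilde H=H\circ R_\theta$ and
$\chi\in\cH_3$.

We claim that $\chi$ contains no monomial $u^j$ with $mj\le s$. Otherwise let
$cu^j$ be such a term with the least $j$, and use the grading with $\rho=1/j$.
Then $\ini\chi=cu^j+\bar c\bar u^j$ has $\delta$-order $1$. Since
$\rho\ge m/s\ge m/s'$, the initial terms of $\tilde H$ and $H'$ consist of $aI^m$
and possibly multiples of $u^s$ and $\bar u^s$. But \eqref{Eq:br} shows that
$e^{L_\chi}\tilde H$ contains the term $inamjc\,u^jI^{m-1}$, whose $\delta$-order
is $m$. This contradiction proves the claim.

Now return to $\rho=m/s$. The claim means that $L_\chi\in\fg_\rho$, so $\tilde H$
and $H'$ have the same initial term. This forces $s'=s$ and $e^{ins\theta}=1$.
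Then $\tilde H$ is itself a normal form, and $H'=\tilde H$ by
Lemma~\ref{Le:elim}.

For part 3 we first use the usual degree, as in \cite{G17}. The identity
$\{I^2,u^jI^k\}=2inj\,u^jI^{k+1}$ allows us to remove all monomials which contain
both $I$ and one of $u$, $\bar u$. This leaves $A(I)+\Re\phi(u)$, where
$A=aI^2+O(I^3)$. If $\phi$ has a finite order $s$, then $ns>4$, and after a
rotation we have \eqref{Eq:ms} with $m=2$. If $\phi=0$, then $H=A(I)$. The
brackets $\{A(I),\chi\}$ contain no pure powers of $I$, so $A$ is unique by
Lemma~\ref{Le:elim}.
\end{proof}

\begin{remark}\label{Re:two}\rm
Take $m=s=2$ and a normal form $H$ with $B_1\ne0$ and $C_1\ne0$. The reflection
$\varphi\mapsto-\varphi$ produces the normal form with the pair $(B_1,-C_1)$. The
permitted shifts produce only the pairs $\pm(B_1,C_1)$. So $H$ is not equivalent
to its reflection, and hence it is not equivalent to any Hamiltonian even in
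$\varphi$. Thus for every $n\ge3$ there are maps which have no normal form with a
single harmonic, and the bound $s\le d/2$ is attained for $d=4$.
\end{remark}

\section{Quasi-resonant normal forms}\label{Se:fam}

We now prove Theorem~\ref{Thm:fam}. The Birkhoff reduction and the interpolation
theorem hold with parameters (see \cite[Section 7]{GG09}; the number of parameters
plays no role). Hence so does Lemma~\ref{Le:red}. The family is represented by a
series $H_\varepsilon\in\cH_2[[\varepsilon]]$ which equals $H$ at $\varepsilon=0$.
The permitted changes act by $e^{L_\chi}$, where $\chi\in\cH_2[[\varepsilon]]$ and
its value $\chi_0$ at $\varepsilon=0$ lies in $\cH_3$.

A generator $\varepsilon^k\chi_k$ with $|k|\ge1$ adds $\{H,\chi_k\}$ to the
coefficient of $\varepsilon^k$. It does not affect the other coefficients of
degree at most $|k|$ in $\varepsilon$. Induction on $|k|$ gives \eqref{Eq:fam}.

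\medskip
Let $q=1$, and suppose that $H_\varepsilon$ and
$H'_\varepsilon=e^{L_\chi}H_\varepsilon$ are distinct Hamiltonians of the form
\eqref{Eq:fam}. By \eqref{Eq:S},
\[
H'_\varepsilon-H_\varepsilon=S(L_\chi)\{H_\varepsilon,\chi\},
\]
and in particular $\{H,\chi_0\}=0$. By Lemma~\ref{Le:ker}, only the series in $H$
commute with $H$. Subtracting terms $\varepsilon^k\phi_k(H_\varepsilon)$ from
$\chi$, we obtain $\tilde\chi$ with
$\{H_\varepsilon,\tilde\chi\}=\{H_\varepsilon,\chi\}$ and with
$\{H,\tilde\chi_k\}\ne0$ for some coefficient $\tilde\chi_k$ of the lowest degree
in $\varepsilon$. This process stops, because $\{H_\varepsilon,\chi\}\ne0$. The
coefficient of $\varepsilon^k$ in $H'_\varepsilon-H_\varepsilon$ is then
\[
S(L_{\chi_0})\{H,\tilde\chi_k\}=\{H,S(L_{\chi_0})\tilde\chi_k\}.
\]
It is a non-zero element of $N\cap\{H,\cH\}$, which is impossible.

\medskip
Let $q\ge2$, and put $T=\{H,\cH\}=K^{q-1}\{K,\cH\}$. For $a\in N$ consider the
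family $H+\varepsilon_1a$. The generator $\varepsilon_1K$ transforms it into
\[
H+\varepsilon_1a+\varepsilon_1^2\{a,K\}+O(\varepsilon_1^3).
\]
Normalise this family starting from the second order. The new coefficient of
$\varepsilon_1^2$ is the $N$-component of $\{a,K\}$. So uniqueness for all
unfoldings would imply $\{N,K\}\subset T$. Since also $\{T,K\}\subset T$, we would
get $\{K,\cH\}\subset K^{q-1}\{K,\cH\}$. This fails for a non-zero element of
$\{K,\cH\}$ of the least order.

\medskip
It remains to identify $N$ in the two special cases. In the setting of part 2 of
Theorem~\ref{Thm:trig}, Proposition~\ref{Pro:ms} shows that $q=1$ and that we can
take $N=N_{m,s}\cap\cH_2$.

If $H=fU$ has no multiple factors, then $q=1$, $\cK=H\cH$ and
$W(H)=\{H,\cH\}+H\cH$. We claim that
\[
\cH=\{H,\cH\}\oplus\Bigl\{\sum_{k\ge0}f^kU_k:\ U_k\in E(H)\Bigr\}.
\]
Since $\cH=E(H)\oplus U^kW(H)$, for each $a\in\cH$ we can write
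\[
f^ka=f^kU_k+\{H,H^k\psi\}+H^{k+1}w,\qquad U_k\in E(H),\quad\psi,w\in\cH .
\]
By iteration, the two spaces span $\cH$. Suppose that
$\{H,\chi\}\equiv f^ke\pmod{f^{k+1}}$ with $e\in E(H)$. If $k=0$, then
$e\in W(H)$. If $k\ge1$, then Lemma~\ref{Le:ker} gives $\{H,\chi\}\in H^kD\cK$, so
$e\in U^kW(H)$. In both cases $e=0$, so the sum is direct. Taking for $N$ the
series of the second space with no constant term completes the proof. \qed

\end{document}
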